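# Second-Order Optimal Variable-Length Feedback Codes: Quasi-Linear Complexity and Square-Root Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much computation and how much feedback a variable-length feedback (VLF) code needs in order to operate at the second-order limit. For every finite-input memoryless channel satisfying a moment condition and every $\eta>0$, we construct codes that deliver $K=\log_2M$ bits with error probability $\epsilon\ge1/\mathrm{poly}(K)$ in $\frac{\log M}{C}+\frac{\log(1/\epsilon)}{C_1}+O(1)$ channel uses on average. Encoding and decoding take $O(K\log K)$ operations, and the receiver feeds back at most $K^{1/2+\eta}$ bits in total, both on average. The channel may be asymmetric and may have continuous outputs. For the binary-input AWGN channel, the best earlier polynomial-time scheme with this decoding time uses about $K^{5/2}$ operations and $K\log K$ feedback bits. We also prove that the exponent $1/2$ is optimal. Over any non-trivial binary-input memoryless symmetric (BMS) channel, a code with a predetermined feedback schedule and a logarithmic second-order term needs $\Omega(\sqrt K/\log^2K)$ feedback bits, whatever its complexity. The construction sends a polar codeword without feedback and then delivers its unpolarized bits by posterior matching, at a total overhead of a constant number of channel uses.

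## I. Introduction

Variable-length coding with feedback approaches capacity far faster than block coding. Burnashev [1] shows that its reliability function over a discrete memoryless channel (DMC) is $C_1(1-R/C)$, where $C$ is the capacity and $C_1$ is the largest Kullback–Leibler (KL) divergence between two conditional output distributions. Yamamoto and Itoh [2] attain this exponent by alternating between communication and confirmation.

For a fixed error probability $\epsilon$ and average decoding time $N$, Polyanskiy *et al.* [3] show that the $\sqrt N$ penalty of block coding disappears. Yavas and Tan [4] improve the remaining logarithmic term, and Yavas [5] proves a matching converse. For DMCs with $C_1<\infty$, the largest codebook size therefore satisfies
$$\log M^*(N,\epsilon)=\frac{NC}{1-\epsilon}-\frac{C}{C_1}\log N+o(\log N).\tag{1}$$

Two kinds of codes reach (1). The random codes of [4] make light use of the feedback link, but their decoders search through all $M=2^K$ messages.

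The second kind is based on posterior matching [6], [7]. Naghshvar *et al.* [8] and Yang *et al.* [9] analyze its small-enough-difference (SED) form. Antonini *et al.* [10] implement a variant for the binary symmetric channel (BSC) in $O(K^2)$ operations. Yavas [11] extends both the analysis and the polynomial-time implementation to BMS channels, including the binary-input AWGN (BI-AWGN) channel. These schemes feed back every output, so the reverse link carries at least as many bits as the message. Two questions are left open in [11]: whether fewer than $\Theta(K\log K)$ feedback bits suffice for the BI-AWGN channel, and how to treat asymmetric channels with unbounded log-likelihood ratios (LLRs).

We know of no polynomial-time scheme with $o(K)$ feedback bits that even removes the $\sqrt N$ penalty on the BSC. This paper shows that the optimal second-order term, quasi-linear complexity, and a nearly minimal amount of feedback can be had together.

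### A. Main Contributions

1) *Efficient codes with square-root feedback.* Theorem 1 attains (1) with an $O(1)$ remainder, using $O(K\log K)$ operations and $K^{1/2+\eta}$ feedback bits. The feedback link is idle during all but a vanishing fraction of the transmission. Neither symmetry nor bounded LLRs are needed, which answers both questions in [11].

2) *A converse for the feedback budget.* Theorem 2 shows that, over BMS channels, $F$ scheduled feedback bits force a loss of order $K^{1/4}/\sqrt{F+1}$ nats. The budget needed for a logarithmic second-order term is thus $K^{1/2+o(1)}$.

3) *A lossless way to assist a polar decoder.* The decoder needs about $\sqrt K$ bits from the transmitter, and it must learn each one before it can compute the distribution of the next. A constant overhead per bit would bring back the $\sqrt N$ penalty. We insert these bits into a single running posterior matching process, so that each is decoded within $O(\log K)$ channel uses and the total overhead is $O(1)$.

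**Table I.** VLF schemes. The third column lists the terms that follow $\frac{NC}{1-\epsilon}$ in the achievable $\log M$.

| Reference | Channel | Higher-order terms | Operations | Feedback bits |
|---|---|---|---|---|
| Yavas–Tan [4] | DMC | $-\frac{C}{C_1}\log N-\log\log N+O(1)$ | exponential | $\Theta(K)$ |
| Antonini *et al.* [10] | BSC | $-\frac{C}{C_1}\log N+O(1)$ | $O(K^2)$ | $\Theta(K)$ |
| Yavas [11] | BI-AWGN | $-\frac{C}{C_1}\log N+O(1)$ | $K^{5/2+o(1)}$ | $\Theta(K\log K)$ |
| **This paper** | **finite input** | $-\frac{C}{C_1}\log N+O(1)$ | $O(K\log K)$ | $K^{1/2+\eta}$ |

### B. Paper Organization

Sections II and III give the notation and the model, and Section IV states the results. Sections V and VI describe the two phases of the code, which Section VII analyzes. Section VIII proves the converse, and Section IX discusses what remains open. The appendices contain the proofs of a polarization lemma and of two corollaries.

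## II. Notation and Definitions

Logarithms and entropies are in nats unless a subscript 2 appears. We write $d_{\rm TV}$ for total variation distance, $h_{\rm b}$ for binary entropy, and $\Phi$ for the standard normal distribution function.

We use two standard facts. First, distributions on a set $\mathcal A$ at distance $t$ satisfy
$$|H(\pi)-H(\pi')|\le t\log|\mathcal A|+h_{\rm b}(t).\tag{2}$$
Second, the distance between two sequentially generated laws is at most the sum of the distances between their one-step conditional laws, averaged under either law. We call this the *hybrid bound*.

The channel has a finite input alphabet, an arbitrary output alphabet, and conditional laws $P_x$. Its capacity-achieving output law is $Q^*$, and $C_1=\max_{x,x'}D(P_x\|P_{x'})$.

**Definition 1 (Regular channel).** A channel is regular if $C>0$, $C_1<\infty$, and, for some pair $(x_{\rm A},x_{\rm R})$ attaining $C_1$, the LLR $\Lambda=\log\frac{dP_{x_{\rm A}}}{dP_{x_{\rm R}}}(Y)$ has finite variance under $P_{x_{\rm A}}$.

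Every DMC with positive entries and positive capacity is regular, and so is the BI-AWGN channel. A channel is BMS if it has two inputs whose output laws are exchanged by an involution of the output alphabet.

Fix a capacity-achieving input law $\mu^*$ whose support $\mathcal X^*$ is as small as possible, and let $q=|\mathcal X^*|$. For $x\in\mathcal X^*$, we have $D(P_x\|Q^*)=C$ and $dP_x/dQ^*\le1/\mu^*(x)$. The laws $P_x$, $x\in\mathcal X^*$, are linearly independent. Indeed, moving $\mu^*$ along a linear dependence would preserve the output law and the mutual information until some mass vanished.

## III. Problem Formulation and Preliminaries

We add a feedback budget to the definition of a VLF code in [3]. As proposed in [11], the resolution of the feedback may vary with time.

**Definition 2 (VLF code with scheduled feedback).** An $(N,M,\epsilon,F)$-VLF code has common randomness $V$, a message $W$ that is uniform on $M$ values, and a deterministic schedule of non-negative integers $b_1,b_2,\dots$. It operates as follows.

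1. After channel use $t$, the receiver noiselessly feeds back a $b_t$-bit function of $(V,Y^t)$. Let $\mathcal G_t$ be generated by $V$ and the words fed back up to time $t$.
2. The input $X_t$ is determined by $W$ and $\mathcal G_{t-1}$.
3. Transmission ends at a stopping time $\tau$ of $(\mathcal G_t)$, and the estimate $\hat W$ is a function of $(V,Y^\tau)$.

The code must satisfy
$$\mathbb E[\tau]\le N,\qquad \mathbb P[\hat W\ne W]\le\epsilon,\qquad \mathbb E\Big[\sum_{t\le\tau}b_t\Big]\le F.$$

The budget $F$ covers everything the receiver tells the transmitter, including when to stop.

An *operation* is an arithmetic operation or a memory access on words of $O(\log K)$ bits. The receiver is given the likelihood ratios of each output to this precision. The design of the code is done offline and is not counted.

## IV. Main Result

**Theorem 1 (Achievability).** For every regular channel there is a constant $c$ with the following property. Fix $\eta\in(0,\frac12)$ and $a\ge1$. For all sufficiently large $K$, $M=2^K$, and all $\epsilon\in[K^{-a},1)$, there is an $(N,M,\epsilon,F)$-VLF code with
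$$N\le\frac{\log M}{C}+\frac{\log(1/\epsilon)}{C_1}+c,\qquad F\le K^{1/2+\eta},\tag{3}$$
whose encoder and decoder perform $O(K\log K)$ operations on average.

More precisely, let
$$n=\big\lfloor (K-K^{1/2+\eta/2})(\log2)/C\big\rfloor.\tag{4}$$
Then $b_t=0$ for $t<n$, $b_t=O(\log K)$ for $t\ge n$, and $\tau\ge n$. The number of operations up to any time $t\ge n$ is at most $O(K\log K)+(t-n)\,\mathrm{polylog}\,K$.

**Corollary 1 (Finite-$\epsilon$ regime).** For every regular channel and fixed $\epsilon\in(0,1)$ and $\eta>0$, codes with $O(N\log N)$ operations and $O(N^{1/2+\eta})$ feedback bits achieve
$$\log M\ge\frac{NC}{1-\epsilon}-\frac{C}{C_1}\log N-O(1).$$

**Theorem 2 (Converse).** Fix a BMS channel with $0<C<\log2$, and fix $\bar\epsilon<1$. There is $c'>0$ such that every $(N,2^K,\epsilon,F)$-VLF code with $\epsilon\le\bar\epsilon$ satisfies
$$NC\ge(1-\epsilon)\log M+\frac{c'K^{1/4}}{\sqrt{F+1}}-3.\tag{5}$$
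In particular, a second-order term of order $\log N$ requires $F=\Omega(\sqrt K/\log^2K)$.

Truncating the code attains the normal approximation of fixed-length coding [12].

**Corollary 2 (Fixed length).** Fix a regular BMS channel with dispersion $\sigma^2$, and fix $z\in\mathbb R$ and $\eta>0$. There are codes of length $N$ with $\log M=NC-z\sigma\sqrt N+O(1)$ and error probability at most $1-\Phi(z)+o(1)$. They use $O(N\log N)$ operations and $O(N^{1/2+\eta})$ feedback bits in the worst case.

Both corollaries are proved in Appendix B.

The code splits the message into a long part $W'$ and a short part $W''$, and it has two phases.

1. *Open-loop phase.* The first $n$ channel uses carry $W'$ in a polar codeword. Only the bits about which the output reveals almost nothing are frozen. This wastes no information, but it leaves a short string of *deferred bits* that the receiver cannot decode.
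2. *Feedback phase.* Posterior matching delivers the deferred bits in order. The bits of $W''$ keep the channel working at capacity while each deferred bit is being resolved. A sequential test confirms the result.

### A. Comparison with the Literature

Ooi and Wornell [13] attain Burnashev's exponent in linear time and also study reduced feedback, but their results do not concern second-order terms. With unlimited computation, feedback can be saved by thinning the decoding times [14] and by feeding back a hash of the tentative decision [15]. The difficulty in Theorem 1 is to save feedback with an efficient decoder.

Several of our components are known. Polar codes are due to Arıkan [16], and Honda and Yamamoto [17] adapt them to asymmetric channels. Vakilinia *et al.* [18] use feedback to aid polarization at short blocklengths. Guruswami *et al.* [19] and Wang and Duursma [20] show that large random kernels leave only $n^{1/2+\eta}$ bits unpolarized. Lemma 1 is a version of their result. We include a proof because our output alphabet grows with $K$.

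Our shaping procedure is a finite-precision form of the interval algorithm [21]. Random rotations in posterior matching appear in [22], [23], and randomizing at a boundary goes back to [24]. Grouping equally likely messages follows [10], [11].

## V. The Open-Loop Phase

Throughout Sections V–VII, $K$ is large, and
$$\delta=K^{-2a-8},\qquad \bar t=\lceil K^{a+2}\rceil,\qquad w=\lceil4\log_2(1/\delta)\rceil.$$
Thus $w=O(\log K)$ and $2^{-w}\le\delta^4$. To *round* means to round to a multiple of $2^{-w}$.

### A. Output Quantization

Let $\mu$ be a rounding of $\mu^*$ with total mass one. The receiver replaces an output $y$ by the vector $\tilde y=(\tilde y_x)_{x\in\mathcal X^*}$, where $\tilde y_x$ is $\frac{dP_x}{dQ^*}(y)$ rounded down. This vector has $O(\log K)$ bits.

For the analysis, define a DMC by $\tilde P_x(\tilde y)=Q^*[\tilde Y=\tilde y]\,\tilde y_x$. The missing mass, at most $2^{-w}$, is placed on a dummy output $\bot_x$. Let $\tilde Q=\sum_x\mu(x)\tilde P_x$. This DMC has three properties.

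- (Q1) The law of $\tilde Y$ under $P_x$ is within $2^{-w}$ of $\tilde P_x$.
- (Q2) $|D(\tilde P_x\|\tilde Q)-C|\le\delta$ for $x\in\mathcal X^*$.
- (Q3) $\|\sum_xv_x\tilde P_x\|_1\ge\beta_0\|v\|_1$ for all $v\in\mathbb R^{\mathcal X^*}$, where $\beta_0>0$ depends only on the channel.

Property (Q1) holds because the true law dominates $\tilde P_x$ off the dummy output. For (Q2), note that $\sum_x\mu(x)\tilde y_x=1+O(2^{-w})$ and that $u\log u$ is $\frac12$-Hölder on bounded sets. Property (Q3) follows from linear independence and
$$\mathbb E_{Q^*}\Big|\sum_xv_x\tilde Y_x\Big|\ge\Big\|\sum_xv_xP_x\Big\|_1-2^{-w}\|v\|_1.$$
Bayes' rule for this DMC uses only the numbers $\tilde y_x$, so no transition table is needed.

### B. Supporting Results on Polarization

A *binary source* is a pair $(U,Y)$ with $U\in\mathbb F_2$ and $Y$ finite. Define
$$Z=2\sum_y\sqrt{P(0,y)P(1,y)},\qquad T=\sum_y|P(0,y)-P(1,y)|,\qquad \psi=\min\{Z,T\}.$$
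The smallest probability of error in guessing $U$ from $Y$ is $(1-T)/2$. The standard inequalities between these quantities are
$$1-T\le H_2(U|Y)\le Z\le\sqrt{2(1-T)}.\tag{6}$$
Given $\ell$ independent copies and an invertible $G\in\mathbb F_2^{\ell\times\ell}$, let $U'=GU^\ell$. The $i$-th *child* of the source is $(U'_i,(Y^\ell,U'_1,\dots,U'_{i-1}))$.

**Lemma 1 (One polarization step).** For every $\alpha\in(0,\frac12)$ there is $\ell\ge2$ such that every binary source has a kernel $G$ whose children satisfy $\sum_{i=1}^\ell\psi_i^\alpha\le\ell^{1/2+2\alpha}\psi^\alpha$.

*Proof:* See Appendix A. ∎

Label $\mathcal X^*$ by strings of $\nu=\lceil\log_2q\rceil$ bits. Let $\mathsf P_0$ be the law under which $(X_t,\tilde Y_t)_{t\le n}$ are i.i.d. with law $\mu(x)\tilde P_x(\tilde y)$.

**Lemma 2 (Polar transform).** There is a bijection $X^n\mapsto U\in\mathbb F_2^{\nu n}$ on labels with the following properties under $\mathsf P_0$.

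(i) At most $K^{1/2+\eta/4}$ of the sources $(U_i,(\tilde Y^n,U^{i-1}))$ have $\psi_i>\delta^2$.

(ii) As $U_1,U_2,\dots$ are supplied in order, the probabilities $\mathsf P_0(U_i=0|U^{i-1})$ can be computed to accuracy $2^{-w}$ in $O(n\log n)$ operations in total. The same holds for $\mathsf P_0(U_i=0|\tilde Y^n,U^{i-1})$. Recovering $X^n$ from $U$ takes $O(n\log n)$ operations.

*Proof:* First consider $\ell^k$ copies of a binary source. Apply the kernel of Lemma 1 to groups of $\ell$ copies. For $i=1,\dots,\ell$ in turn, transform the $\ell^{k-1}$ independent copies of child $i$ recursively. The final bits satisfy $\sum_i\psi_i^\alpha\le\ell^{k(1/2+2\alpha)}$.

In general, split the $n$ positions into blocks according to the base-$\ell$ expansion of $n$. In each block, transform the $\nu$ bit layers in turn, with the outputs and the earlier layers as side information. Then $\sum_i\psi_i^\alpha=O(n^{1/2+2\alpha})$. The number of indices in (i) is therefore $O(n^{1/2+2\alpha}\delta^{-2\alpha})$, which gives (i) for a small enough fixed $\alpha$.

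For (ii), use successive cancellation [16]. Each of the $O(n\log n)$ kernel applications needs a bounded number of additions and multiplications of non-negative unnormalized probabilities. One level of the recursion multiplies the relative error by $O(\ell)$ and adds a bounded number of rounding errors. Floating-point numbers with $O(\log K)$ bits therefore suffice. ∎

Partition the indices into the *frozen* set $\mathcal F=\{i:T_i\le\delta^2\}$, the *decodable* set $\mathcal D=\{i:Z_i\le\delta^2\}$, and the remaining set $\mathcal S$. By (6) and the chain rule,
$$|\mathcal F|-o(1)\le nH_2(X|\tilde Y)\le|\mathcal F|+|\mathcal S|+o(1).$$
Let $W'$ and $W''$ have $k_1$ and $k_2$ bits, where
$$k_1=\big\lceil nH_2(X)-|\mathcal F|+2\sqrt n\log K\big\rceil,\qquad k_2=K-k_1=(1+o(1))K^{1/2+\eta/2}.\tag{7}$$
The last equality uses (4), (Q2), and Lemma 2(i).

### C. The Encoder and the Deferred Bits

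The frozen bits $U_{\mathcal F}$ are fair bits taken from $V$. The other bits of $U$ are generated in order from $W'$. The encoder keeps integers $0\le j<L$, starting with $j=0$ and $L=1$. For each $i\notin\mathcal F$, it does the following.

1. While $L<2^w$, it doubles $L$ and replaces $j$ by $2j$ plus the next bit of $W'$.
2. It sets $L_0=\lfloor Lp\rfloor$, where $p$ is the computed value of $\mathsf P_0(U_i=0|U^{i-1})$.
3. If $j<L_0$, it sets $U_i=0$ and $L=L_0$. Otherwise it sets $U_i=1$ and subtracts $L_0$ from both $j$ and $L$.

Let $e$ be $k_1$ minus the number of bits read at the end. The final $L$ and $e$ are functions of $U$. Put $s_0=\lceil4\sqrt n\log K\rceil$. Call $U$ *valid* if the procedure can produce it, $e\ge0$, $L2^e\le2^{s_0}$, and $X^n\in(\mathcal X^*)^n$.

If $U$ is valid, the transmitter sends $X^n$. Let $R$ be the integer obtained by appending the $e$ unread bits to $j$. The three steps are reversible given $U$. Hence $R$ is uniform on $\{0,\dots,L2^e-1\}$ given $U$, and $W'$ can be recovered from $(U,R)$ in $O(K\log K)$ operations.

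The deferred string $B=(B_1,\dots,B_s)$ consists of $U_{\mathcal S}$ followed by the $s_0$ binary digits of $R$, most significant first. Its length is $s=O(K^{1/2+\eta/4})$. If the procedure does not yield a valid $U$, the transmitter sends a fixed sequence and sets $B=0$.

Write $\mathcal O=(U_{\mathcal F},\tilde Y^n)$ for what the receiver has observed.

**Lemma 3 (The receiver's model).** There are rounded probabilities $p_k(\mathcal O,B^{k-1})$, $k\le s$, and a function $g$, all computable in order in $O(K\log K)$ operations, with the following properties. Let $\mathsf P_1$ be the law under which $U_{\mathcal F}$ is uniform, $\tilde Y^n\sim\tilde Q^n$ independently, each $B_k$ equals 1 with conditional probability $p_k$, and $W'=g(\mathcal O,B)$. Then:

(i) The actual law of $(\mathcal O,B,W')$ is within $O(\delta)$ of $\mathsf P_1$.

(ii) Under $\mathsf P_1$, $H(B|\mathcal O)\le k_1\log2-nC+o(1)$.

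*Proof:* The receiver runs successive cancellation. It uses the known values on $\mathcal F$ and hard decisions on $\mathcal D$. On $\mathcal S$, it takes the computed posterior as $p_k$ and continues with $U_i=B_k$. Once $U$ is complete, it computes $L$ and $e$. The remaining $p_k$ are the rounded conditional probabilities of the digits of a uniform integer below $L2^e$. The function $g$ reverses the encoder. Default values are used wherever these instructions are undefined.

*Closeness to $\mathsf P_0$.* Factor $\mathsf P_0$ by generating $U$ and then $\tilde Y^n$. The actual system differs from this factorization by at most $T_i\le\delta^2$ on average at a frozen index. It differs by $O(2^{-w})$ at every other index and at every channel use. Here we temporarily give the encoder an unlimited supply of fair bits. By the hybrid bound, its law of $(U,\tilde Y^n)$ is within $O(n\delta^2)=O(\delta)$ of $\mathsf P_0$.

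Now factor $\mathsf P_0$ by generating $\tilde Y^n$ and then $U$. The receiver's model differs on average by at most $T_i$ on $\mathcal F$, by $Z_i+O(2^{-w})$ on $\mathcal D$, and by $O(2^{-w})$ on $\mathcal S$. Its law of $(U,\tilde Y^n)$ is therefore also within $O(\delta)$ of $\mathsf P_0$.

*Validity.* Under $\mathsf P_0$, let $\theta_i=\mathsf P_0(U_i|U^{i-1})$. With probability $1-O(\delta)$,
$$\min_i\theta_i\ge\delta^2,\qquad\sum_{i\in\mathcal F}|2\theta_i-1|\le\tfrac12,\qquad\Big|\log_2\prod_i\theta_i+nH_2(X)\Big|\le\sqrt n\log K.$$
These follow from the union bound, Markov's inequality, and Hoeffding's inequality, respectively, since $\prod_i\theta_i=\mu^n(X^n)$. Step 3 multiplies $L$ by $\theta_i+O(2^{-w})$. On this event, therefore,
$$\log_2(L2^e)=k_1+\log_2\prod_i\theta_i+|\mathcal F|+O(1).$$
By (7), this lies between $\sqrt n\log K-O(1)$ and $3\sqrt n\log K+O(1)$. Since $L<2^{w+1}$, the vector $U$ is valid. Given a valid $U$, the two laws of $R$ differ by $O(s_02^{-w})$. This proves (i).

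*Entropy.* In the actual system, $B$ and $X^n$ are functions of $(U_{\mathcal F},W')$. Hence
$$H(B|\mathcal O)\le H(W'|\mathcal O)=k_1\log2-H(\tilde Y^n|U_{\mathcal F})+H(\tilde Y^n|X^n).$$
All these variables have $O(K\log K)$ bits. By (2), changing the law by $O(\delta)$ changes each entropy by $o(1)$. Evaluate the left side and $H(\tilde Y^n|U_{\mathcal F})$ under $\mathsf P_1$, and the last term under $\mathsf P_0$. Property (Q2) then gives (ii). ∎

## VI. The Feedback Phase

It remains to deliver $\Xi=(B,W'')$. The feedback phase proceeds in rounds, and round $k\le s$ settles $B_k$.

### A. Grouped Representation

A *cell* is the set of values of $\Xi$ with given values of the deferred bits introduced so far and a given prefix of $W''$. A *run* is a set of equally weighted cells that share their deferred bits and whose prefixes have equal length and are consecutive integers.

Both terminals hold the same ordered list of disjoint runs, of total weight one. Initially the list is a single cell with the empty prefix. The list defines the receiver's *belief* $\pi$ on $\Xi$: draw a cell according to its weight, draw the rest of $W''$ uniformly, and independently draw the remaining deferred bits using the $p_k$.

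A run is stored by its number of cells, its prefix length, and its weight. The transmitter also stores the position of the *true cell*, the one containing $\Xi$. The receiver logs how runs are cut, so that it can reconstruct the final prefix.

### B. The Matching Step

Place the cells in order on a circle of circumference one, with lengths equal to their weights. Divide the circle into arcs of lengths $\mu(x)$, $x\in\mathcal X^*$. Rotate these input arcs by a fresh uniform multiple of $2^{-w}$ taken from $V$. For an arc $I$, let $\mu_I(x)$ be the fraction of $I$ that lies in the arc of $x$, and let $Q_I=\sum_x\mu_I(x)\tilde P_x$.

If the true cell is $I$, the transmitter sends $X\sim\mu_I$. It samples to accuracy $O(2^{-w})$, using a part of $V$ that the receiver ignores. The receiver feeds back $\tilde Y$. Both terminals multiply the weight of each cell $I$ by
$$\frac{\sum_x\mu_I(x)\tilde Y_x}{\sum_x\mu(x)\tilde Y_x}.\tag{8}$$
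Cells inside one input arc share this factor. Each of the $q$ boundaries therefore creates at most two new runs. Under the belief, the input law is exactly $\mu$, and (8) is Bayes' rule for the DMC $\tilde P$.

**Lemma 4 (Arcs are resolved exponentially fast).** There is $\beta\in(0,1)$, depending only on the channel, such that the following hold.

(i) If an arc $I$ has length $\rho\in(0,\frac12]$, then $\|Q_I-\tilde Q\|_1\ge\beta$ with probability at least $\frac18$ over the rotation.

(ii) Suppose that the true cell is distributed according to the weights and that the channel is $\tilde P$. If a union of consecutive cells has weight $\rho$ before a matching step and $\rho'$ after it, then
$$\mathbb E\sqrt{\rho'(1-\rho')}\le\lambda\sqrt{\rho(1-\rho)},\qquad\lambda=1-\beta^2/64.$$

*Proof:* Let $x_0$ be a least likely input, and let $u=\mu(x_0)\le\frac12$. The arc of $x_0$ misses $I$ for an interval of rotations of length $1-\rho-u$. Extend this interval by $\rho u/2$ at each end. The extended interval has length $(1-\rho)(1-u)\ge\frac14$, and on it $\mu_I(x_0)\le u/2$. Thus $\|\mu_I-\mu\|_1\ge u$ with probability at least $\frac14-2^{-w}$, and (Q3) gives (i).

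For (ii), let $I$ be the shorter of the given arc and its complement. Given the rotation,
$$\mathbb E\sqrt{\rho'(1-\rho')}=\sqrt{\rho(1-\rho)}\sum_y\sqrt{Q_I(y)Q_{I^c}(y)}.$$
The sum is always at most 1. Since $\tilde Q$ is a mixture of $Q_I$ and $Q_{I^c}$, the event in (i) implies $\|Q_I-Q_{I^c}\|_1\ge\beta$. On that event, the sum is at most $\sqrt{1-\beta^2/4}\le1-\beta^2/8$. ∎

### C. The Confirmation Test

Let $p_{\rm A}$ be the probability that a random walk with increments $\Lambda-C_1/2$, under $P_{x_{\rm A}}$, never becomes negative. Its drift is positive, so $p_{\rm A}>0$. Set $\gamma=\log\frac{10}{p_{\rm A}\epsilon}$.

To *test* a cell, the transmitter repeats $x_{\rm A}$ if that cell is the true one and $x_{\rm R}$ otherwise. We speak of A-tests and R-tests. The receiver feeds back the LLRs, rounded down. The test accepts when their sum reaches $\gamma$ and rejects when their sum becomes negative. Clipping each LLR to $[-\gamma-1,\gamma+1]$ does not change the test, so $O(\log K)$ feedback bits per use suffice.

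Let $r_{\rm A}$ and $r_{\rm R}$ be the two rejection probabilities, rounded. After a rejection, both terminals multiply the weight of the tested cell by $r_{\rm A}$ and all other weights by $r_{\rm R}$, and then normalize.

**Lemma 5 (Confirmation).** An R-test accepts with probability at most $e^{-\gamma}$ and has mean duration $O(1)$. An A-test accepts with probability at least $p_{\rm A}$. The expected total duration of all A-tests up to the first acceptance is at most $\gamma/C_1+O(1)$.

*Proof:* Under $x_{\rm R}$, the exponential of the sum is a non-negative supermartingale, which bounds the acceptance probability. The test survives $t$ uses with probability at most $(\mathbb E_{x_{\rm R}}[e^{\Lambda/2}])^t$, and the base is less than 1.

Under $x_{\rm A}$, each rounded increment is at least $\Lambda-C_1/2$, which gives the second claim. For the third, concatenate the increments of all A-tests. Every rejected test has a negative sum. Acceptance therefore occurs no later than the first time the concatenated walk reaches $\gamma$. This walk has drift at least $C_1-2^{-w}$ and a bounded second moment, so Lorden's inequality [25] applies. ∎

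Both $r_{\rm A}$ and $r_{\rm R}$ are bounded away from zero, the former because $P_{x_{\rm A}}[\Lambda<0]>0$. Hence a matching step or a rejection multiplies any weight by at most a channel constant $c_0\geq1$.

### D. Complete Algorithm

Choose integers $m,d=O(\log K)$ such that
$$(4qm+2)(\lambda^m+2^{-w})\le\delta,\qquad(1-p_{\rm A}/4)^m\le\delta,\qquad c_0^{2m}2^{-d}\le\delta.\tag{9}$$

**Algorithm 1 (Round $k$).**

1. *Refine.* While a run has fewer than $2^d$ cells and its prefixes are shorter than $k_2$, extend its prefixes by one bit. This doubles its number of cells.
2. *Insert.* If $k\le s$, the receiver computes $p_k$ from its decisions on $B^{k-1}$ and feeds it back. Replace the list by two copies, for $B_k=0$ and $B_k=1$, with weights scaled by $1-p_k$ and $p_k$.
3. *Transmit.* Call the current runs the *parents*. Repeat the following until this round has had $m$ matching steps. If some cell has weight above $\frac12$, test it. Otherwise make a matching step.
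4. *Prune.* Keep only the runs cut from the parent that now has the largest total weight. This decides $B_k$ if $k\le s$. Normalize, and round the run weights so that they sum to one.

When a test accepts, the receiver takes a value $(\hat B,\hat W'')$ in the tested cell and outputs $(g(\mathcal O,\hat B),\hat W'')$. The code also stops, with an arbitrary output, after $\bar t$ matching steps or $m$ rejections in total. If the true cell is ever removed or has zero weight, the transmitter sends $x_{\rm R}$ from then on.

Pruning leaves at most $2qm+1$ runs, so a round has at most $4qm+2$ parents.

Each refinement adds at most $d$ bits to a prefix, and $sd\le k_2$ by (7). A run can therefore fall short of $2^d$ cells in Step 1 only after all deferred bits have been decided and its prefixes have full length. Cells of any other run start the round with weight at most $2^{-d}$, and a round has at most $2m$ updates. By (9), during Step 3,
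$$\text{every cell is a single value of }\Xi\text{ or has weight at most }\delta.\tag{10}$$

## VII. Analysis of the Scheme

### A. An Ideal Experiment

The belief is only approximately a posterior. We compare the actual system with an *ideal experiment* that runs the same algorithm with four changes.

1. The triple $(\mathcal O,B,W')$ is drawn from $\mathsf P_1$.
2. Matching steps use the exact laws $\mu_I$ and the DMC $\tilde P$. Bayes' rule is also applied to dummy outputs.
3. Tests reject with probability exactly $r_{\rm A}$ or $r_{\rm R}$.
4. When pruning changes the belief from $\pi$ to $\pi'$, the hidden value $\Xi$ is replaced by one with law $\pi'$, using a maximal coupling.

In the ideal experiment, the belief is the exact conditional law of the current $\Xi$ given $\mathcal O$, the rotations, the outputs of the matching steps, and the outcomes of the tests. This follows by induction. Steps 1 and 2 of Algorithm 1 do not change the belief, Step 3 applies Bayes' rule, and change 4 handles Step 4.

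A tested cell is thus the true one with conditional probability above $\frac12$. Each test in the ideal experiment therefore ends the transmission with conditional probability at least $p_{\rm A}/4$.

**Lemma 6 (Coupling).** The two systems can be coupled so that, with probability $1-O(\bar t\delta)$, they have the same message, make the same matching steps and tests with the same outcomes, and $\Xi$ is never changed.

*Proof:* Change 1 costs $O(\delta)$ by Lemma 3. Changes 2 and 3 cost $O(2^{-w})$ for each of at most $\bar t+m$ steps.

Consider a round of the ideal experiment, and let $\rho$ be the current weight of one parent. The parent remains an arc throughout the round. By Lemma 4(ii), each matching step multiplies the mean of $\sqrt{\rho(1-\rho)}$ by at most $\lambda$. By concavity, a test does not increase it. So $\mathbb E[\min\{\rho,1-\rho\}]\le\lambda^m$ at the end of the round, where we count zero if the transmission has ended.

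Every discarded parent has weight at most $\frac12$. Summing over the parents and including the rounding error, (9) gives
$$\mathbb E[d_{\rm TV}(\pi,\pi')]\le\delta\tag{11}$$
for each pruning. There are at most $\bar t$ prunings. ∎

### B. Bound on the Number of Matching Steps

**Lemma 7 (Communication).** In the ideal experiment, the number $\tau_{\rm m}$ of matching steps satisfies
$$\mathbb E[\tau_{\rm m}]\le\frac{\log M}{C}-n+\frac{8q}{\beta^2}+o(1).$$

*Proof:* Let $\Gamma(\pi)=\sum_\xi\pi(\xi)^2$, and define
$$\Psi(\pi)=\kappa\,\Gamma(\pi)-H(\pi),\qquad\kappa=8qC/\beta^2.$$
This potential is convex and at most $\kappa$. It depends on the belief and not on its division into cells, so Steps 1 and 2 do not change it. By convexity, a test does not decrease its mean.

Consider a matching step with cell weights $\rho_I$, all at most $\frac12$. Given the rotation, the expected decrease in entropy is $\sum_I\rho_ID(Q_I\|\tilde Q)$. If the interior of $I$ contains no boundary, then $D(Q_I\|\tilde Q)\ge C-\delta$ by (Q2). It contains a boundary with probability at most $q(\rho_I+2^{-w})$. By (10), $\sum_I\rho_I^2\le\Gamma+\delta$. The expected decrease in entropy is therefore at least
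$$C-qC\,\Gamma-O(\delta).\tag{12}$$

Let $I(\xi)$ be the cell containing $\xi$. Given the rotation, the expected increase in $\Gamma$ is $\sum_\xi\pi(\xi)^2\chi^2(Q_{I(\xi)}\|\tilde Q)$. The $\chi^2$-divergence is at least the squared $\ell_1$ distance. By Lemma 4(i), the expected increase in $\kappa\Gamma$ is therefore at least $qC\,\Gamma$. This cancels the loss in (12), so each matching step increases $\Psi$ by at least $C-O(\delta)$ in conditional mean.

By (2) and (11), each pruning changes the mean of $\Psi$ by $O(K\delta)$. Summing over the bounded number of steps gives
$$C\,\mathbb E[\tau_{\rm m}]\le\kappa+H(\Xi|\mathcal O)+O(\bar tK\delta).$$
The last term is $o(1)$. By Lemma 3(ii),
$$H(\Xi|\mathcal O)=H(B|\mathcal O)+k_2\log2\le\log M-nC+o(1).\qquad∎$$

### C. Proof of Theorem 1

*Error probability.* In the ideal experiment, the expected number of tests is at most $4/p_{\rm A}$. The actual system makes at most $m$ tests. By Lemma 6, it makes at most $5/p_{\rm A}$ on average. By Lemma 5, some R-test accepts with probability at most $5e^{-\gamma}/p_{\rm A}=\epsilon/2$.

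In the ideal experiment, the limit of $m$ rejections is reached with probability at most $\delta$, by (9). The limit of $\bar t$ matching steps is reached with probability $O(K/\bar t)$, by Lemma 7. The coupling fails with probability $O(\bar t\delta)$. These three probabilities sum to $o(K^{-a})$, which is less than $\epsilon/2$.

Outside all these events, an A-test accepts. By (10), the tested cell is the single value $\Xi$. Moreover, $W'=g(\mathcal O,B)$, so $\hat W=W$.

*Decoding time.* The expected numbers of matching steps in the two systems differ by $O(\bar t^2\delta)=o(1)$. The R-tests take $O(1)$ channel uses in total on average, and the A-tests take at most $\gamma/C_1+O(1)$. Adding the $n$ open-loop uses and applying Lemma 7 gives the bound on $N$ in (3). The constants involved depend only on the channel.

*Feedback.* Nothing is fed back before time $n$. From then on, each feedback word holds at most one quantized output or LLR and at most one probability $p_k$. So $b_t=O(\log K)$ suffices, and
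$$F=O(\log K)\,(\mathbb E[\tau]-n+1)=O(K^{1/2+\eta/2}\log K).$$
The list of runs is determined by $V$ and these words, so $\tau$ is a stopping time of $(\mathcal G_t)$.

*Complexity.* The polar encoder, the probabilities $p_k$, and $g$ take $O(K\log K)$ operations. In the feedback phase, the list has $O(\log K)$ runs, each with fewer than $2^{d+1}$ cells. Within a round, we keep the cell weights exactly, as integers over a common denominator. These integers start with $O(\log^2K)$ bits and gain $O(\log K)$ bits in each of at most $2m$ updates. Each channel use therefore costs $\mathrm{polylog}\,K$ operations, including its share of the final reconstruction of $W''$. Since $\mathbb E[\tau]-n=O(K^{1/2+\eta/2})$, the expected total is $O(K\log K)$. ∎

## VIII. Converse for the Feedback Budget

*Proof of Theorem 2:* Let $\imath_t=\log\frac{dP_{X_t}}{dQ^*}(Y_t)$ and $S_t=\imath_1+\dots+\imath_t$, with the encoder continued arbitrarily after $\tau$. By symmetry, $\imath_t$ has the same law for both inputs. It is therefore independent of $(V,W,Y^{t-1})$, and $S_t$ is a random walk.

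The increments have mean $C$, are at most $\log2$, and satisfy $\mathbb E[e^{-\imath_t}]\le1$. They are not constant, since $0<C<\log2$. The concentration function inequality [26, Ch. III] gives a constant $c_1$ such that every interval $I$ of length at least 1 satisfies
$$\mathbb P[S_t\in I]\le c_1|I|/\sqrt t.\tag{13}$$

*Step 1: The walk stops near $\log M$.* Change measure so that the outputs are i.i.d. $Q^*$ and independent of $(V,W)$. Decoding is then correct with probability at most $1/M$. Hence, for $u\ge0$,
$$\mathbb P[\hat W=W,\ S_\tau\le\log M-u]\le e^{-u}.$$
Also $\mathbb P[S_\tau\le-u]\le e^{-u}$, since $e^{-S_t}$ is a supermartingale. Integrating these bounds and using Wald's identity,
$$NC\ge\mathbb E[S_\tau]\ge(1-\epsilon)\log M+\mathbb E\big[(S_\tau-\log M)^+1\{\hat W=W\}\big]-2.$$
Put $r=NC-(1-\epsilon)\log M+3$. Then $r\ge1$, and
$$\mathbb E\big[|S_\tau-\log M|\,1\{\hat W=W\}\big]\le r.\tag{14}$$
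Let $p=(1-\bar\epsilon)/4$ and $I=[\log M-r/p,\ \log M+r/p]$. By Markov's inequality, $\mathbb P[S_\tau\in I]\ge3p$.

We must show that $(F+1)r^2=\Omega(\sqrt K)$. We may assume that $K$ is large and $r\le K^{1/4}$.

*Step 2: The walk stops soon after a feedback time.* Let $t_0=0$, and let $t_1<t_2<\cdots$ be the times with $b_t>0$. Let $J$ be the largest index with $t_J\le\tau$. Since $\mathbb E[J]\le F$, we have $\mathbb P[J>F/p]\le p$.

For $t_j\le t<t_{j+1}$, the event $\{\tau=t\}$ belongs to $\mathcal G_t=\mathcal G_{t_j}$. Both this event and $S_{t_j}$ are determined by time $t_j$, so they are jointly independent of $S_t-S_{t_j}$. Let $\Delta=\lceil(c_1|I|/p)^2\rceil=O(r^2)$. By (13),
$$\mathbb P[S_\tau\in I,\ \tau-t_J\ge\Delta]\le p.$$
With probability at least $p$, there are therefore $j\le F/p$ and $t\in[t_j,t_j+\Delta)$ with $S_t\in I$.

*Step 3: Each feedback time is unlikely to qualify.* Fix $j$. If $t_j<K/2$, then $S_t\le(K/2+\Delta)\log2<\min I$, so $j$ cannot qualify.

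Otherwise, condition on the $\Delta$ increments after $t_j$. For $j$ to qualify, $S_{t_j}$ must lie in an interval whose length is $|I|$ plus twice the sum of their absolute values. The mean of this length is $O(\Delta)$. By (13), $j$ qualifies with probability $O(\Delta/\sqrt K)$.

A union bound gives $p\le(F/p+1)\,O(r^2/\sqrt K)$, which proves (5). ∎

## IX. Extensions and Discussion

*a) Adaptive feedback schedules.* Theorem 2 assumes that feedback resources are allocated in advance. If the receiver may choose the next feedback time, the conclusion fails for the erasure channel, whose receiver knows how much information it has collected. We do not know whether adaptive schedules help on the BSC or the BI-AWGN channel.

*b) Size of the constants.* Theorem 1 is asymptotic. The kernel size grows as $\eta$ decreases, and the constant in $O(K\log K)$ is exponential in the kernel size. The kernels and the sets $\mathcal F$ and $\mathcal D$ are assumed to be precomputed. We make no claim about short blocklengths, where the schemes of [10], [11] perform well.

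*c) Smaller error probabilities.* The restriction $\epsilon\ge K^{-a}$ lets us count rare failures of the polar decoder as errors. For exponentially small $\epsilon$, these failures would have to be detected, and we have not determined the feedback that this requires.

*d) Summary.* The second-order term $-\frac{C}{C_1}\log N$ is achievable over every regular finite-input channel with $O(K\log K)$ operations and $K^{1/2+\eta}$ feedback bits. Over regular BMS channels with a predetermined schedule, no amount of computation lowers the feedback exponent below $\frac12$.

## Appendix A: Proof of Lemma 1

Take $G$ uniformly at random among invertible matrices, with rows $g_1,\dots,g_\ell$. Below, $c_\alpha$ denotes constants that depend only on $\alpha$, and $|v|$ is the Hamming weight of $v$.

Let $\mathcal A_i$ be the set of vectors $v$ such that the first nonzero entry of $Gv$ is the $i$-th. Let $\mathcal B_i=g_i+\mathrm{span}(g_1,\dots,g_{i-1})$. Every fixed $v\ne0$ satisfies
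$$\mathbb P[v\in\mathcal A_i]\le2^{1-i},\qquad\mathbb P[v\in\mathcal B_i]\le2^{i-\ell}.\tag{15}$$
Subadditivity of the square root gives
$$Z_i\le\sum_{v\in\mathcal A_i}\sum_{u,y}\sqrt{P^\ell(u,y)P^\ell(u+v,y)}=\sum_{v\in\mathcal A_i}Z^{|v|}.\tag{16}$$

For $f:\mathbb F_2^\ell\to\mathbb R$, let $\hat f(v)=\sum_u(-1)^{\langle v,u\rangle}f(u)$, and define the seminorm
$$\|f\|_{(i)}=\sum_{z\in\mathbb F_2^{i-1}}\Big|\sum_{u:(Gu)^{i-1}=z}(-1)^{(Gu)_i}f(u)\Big|.$$
Then $T_i=\mathbb E\|P^\ell(\cdot|Y^\ell)\|_{(i)}$ and $\|f\|_{(i)}\le\|f\|_1$. The Cauchy–Schwarz inequality and Parseval's identity in $z$ give
$$\|f\|_{(i)}\le\Big(\sum_{v\in\mathcal B_i}\hat f(v)^2\Big)^{1/2}\le\sum_{v\in\mathcal B_i}|\hat f(v)|.\tag{17}$$
In particular, $T_i\le\sum_{v\in\mathcal B_i}T^{|v|}$.

*Case 1: $\psi\le1/\ell$.* If $\psi=Z$, then (15) and (16) give
$$\mathbb E[Z_i]\le2^{1-i}\big((1+Z)^\ell-1\big)\le2^{2-i}\ell\psi.$$
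If $\psi=T$, then similarly $\mathbb E[T_i]\le2^{1+i-\ell}\ell\psi$. In both cases, Jensen's inequality gives $\sum_i\mathbb E[\psi_i^\alpha]\le c_\alpha\ell^\alpha\psi^\alpha$.

*Case 2: $\psi>1/\ell$.* Let $h=-\log_2P^\ell(U^\ell|Y^\ell)$, with mean $\bar h$. It is a sum of $\ell$ i.i.d. non-negative terms, each of which exceeds $t$ with probability at most $2^{1-t}$. By the Marcinkiewicz–Zygmund inequality,
$$\mathbb E|h-\bar h|^{4/\alpha}\le c_\alpha\ell^{2/\alpha},\tag{18}$$
uniformly over sources. Fix $i$, and put $\zeta=(i+\bar h)/2$ and $\Delta=|i-\bar h|/2$.

Suppose $i\ge\bar h$. Guess $U'_i$ from any vector that has posterior probability at least $2^{-\zeta}$ and is consistent with the earlier bits. There are at most $2^\zeta$ vectors with such a posterior. By (15), the average error probability is at most $\mathbb P[h>\zeta]+2^{1-\Delta}$. By (6), $\mathbb E[Z_i]$ is at most twice the square root of this quantity.

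Suppose $i<\bar h$. Let $f$ be the posterior restricted to the vectors with $h\ge\zeta$. Then $\sum_v\hat f(v)^2\le2^{\ell-\zeta}$. By (15) and (17), $\mathbb E[T_i]\le\mathbb P[h<\zeta]+2^{-\Delta/2}$.

In both situations,
$$\mathbb E[\psi_i]\le2\,\mathbb P[|h-\bar h|>\Delta]^{1/2}+3\cdot2^{-\Delta/2}.$$
By (18) and Jensen's inequality, $\mathbb E[\psi_i^\alpha]\le c_\alpha\min\{1,\ell/\Delta^2\}$. Summing over $i$ gives
$$\sum_i\mathbb E[\psi_i^\alpha]\le c_\alpha\sqrt\ell\le c_\alpha\ell^{1/2+\alpha}\psi^\alpha.$$

Finally, choose $\ell$ so that $c_\alpha\le\ell^\alpha$ in both cases, and take a kernel that does at least as well as the average. ∎

## Appendix B: Proofs of Corollaries 1 and 2

*Corollary 1.* As in [3], stop at time zero with probability $\epsilon-1/K$. Otherwise run the code of Theorem 1 with error probability $1/K$. The overall error probability is at most $\epsilon$, and the mean decoding time is at most
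$$(1-\epsilon)\Big(\frac{\log M}{C}+\frac{\log K}{C_1}\Big)+O(1).$$
Take the largest integer $K$ for which this is at most $N$. ∎

*Corollary 2.* Let $K=\lfloor(NC-z\sigma\sqrt N)/\log2\rfloor$, where $\sigma^2=\mathrm{Var}(\imath_1)$. Take the code of Theorem 1 with error probability $1/K$. By (3) and (14), $(S_\tau-\log M)/\sqrt N\to0$ in probability.

Since $\tau\ge n$ and $\mathbb E[\tau]-n=o(N)$, we have $\tau/N\to1$ in probability. By Anscombe's theorem [27, Sec. 1.3], $(S_\tau-C\tau)/(\sigma\sqrt N)$ is asymptotically standard normal. Hence $\mathbb P[\tau>N]\to1-\Phi(z)$. Truncate the code at time $N$. Since $N-n=O(N^{1/2+\eta/2})$, the last part of Theorem 1 gives the worst-case bounds. ∎
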